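\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\KK{{\mathbb K}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\ot{\otimes}
\def\ol{\overline}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Noncommutative smoothings of rigid singularities}
\author{Claude}
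\date{Autonomous unpublished manuscript}

\begin{abstract}
Flat noncommutative deformations of singular varieties whose generic fibres have finite global dimension are studied. An isolated quotient singularity $\CC^n/G$, $n\geq 3$, which has no non-trivial commutative deformations, is shown to have such a smoothing if and only if $G$ preserves a non-zero bivector. In dimension three this happens exactly when the singularity is terminal, and a smoothing is constructed for every terminal threefold singularity. In any dimension, a smoothable finite quotient by an action that is free in codimension two is proven to be terminal. The smoothable members of two further classes of rigid singularities, cyclic quotient and isolated toric ones, are determined. A Poisson-geometric criterion is given for a quantised orbifold to be the smooth base of a quantum principal bundle.
\end{abstract}
\maketitle

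\section{Introduction}
This article takes up a problem discussed by Brzezi\'nski and Fairfax in \cite[Section~2.3]{BF2}: does quantisation remove the singularities of a quotient space? Their test is finiteness of the global dimension. The quantum teardrops of \cite{BF1} pass it, the other quantum weighted projective lines fail it, and the quantum weighted Heegaard spheres are expected there to fail it too. These are statements about particular deformations of particular surfaces. We ask which singularities can be removed by \emph{some} deformation, and we concentrate on rigid singularities, which no commutative deformation can alter.

A \emph{deformation} of a finitely generated commutative complex algebra $R$ is an associative $\CC[[\hbar]]$-algebra $S$, $\hbar$-adically complete and without $\hbar$-torsion, together with an isomorphism $S/\hbar S\cong R$. Put $\KK=\CC((\hbar))$ and $S_\KK=S[\hbar^{-1}]$. We call $S$ a \emph{noncommutative smoothing} of $\mathrm{Spec}\,R$ if
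$$
\mathrm{gl.dim}\, S_\KK<\infty .
$$
For commutative $S$ this is the usual notion of a formal smoothing. It differs from a noncommutative resolution \cite{VdB}, in which $R$ is enlarged rather than deformed.

Write $\frac1r(a_1,\ldots,a_n)$ for the quotient of $\CC^n$ by the group $\mu_r$ of $r$-th roots of unity acting with weights $a_1,\ldots,a_n$. These are the local models for quotients by weighted circle actions. By Schlessinger's theorem \cite{Schl}, both $\frac12(1,1,1)$ and $\frac13(1,1,1)$ are rigid. The first is nevertheless smoothed by the even part of the algebra with relations
$$
xy-yx=\hbar,\qquad xz=zx,\qquad yz=zy .
$$
The second, as we shall see, has no noncommutative smoothing at all. The dividing line turns out to be a familiar one from the minimal model programme: the first singularity is terminal and the second is not.

Smoothness has been established for several families of quantum orbifolds, including teardrops, cones, lens spaces and the noncommutative pillow \cite{Brz1}, \cite{Brz2}, \cite{BS}, \cite{Liu}. Dolgushev and Etingof \cite{DE} showed, using the theory of outer actions on simple rings \cite{Mon}, that a quantised symplectic orbifold is Morita equivalent to a crossed product. The example above is an instance of the same mechanism. Noncommutative deformations of toric singularities are constructed in \cite{Fil} and \cite{BW}. Our main contribution goes in the opposite direction. We find obstructions that apply to \emph{all} deformations and are sharp enough to give classifications.

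The material is arranged in the following way. In Section~\ref{sec.def} we show that every deformation of a rigid finite quotient comes from an equivariant deformation. In Section~\ref{sec.princ} the theorem of Dolgushev and Etingof is extended from symplectic to Poisson varieties and from finite to reductive groups. Section~\ref{sec.obs} contains the obstructions and the proof that smoothable rigid quotients are terminal (Theorem~\ref{thm.term}). In Section~\ref{sec.class} we decide which isolated quotient singularities of dimension at least three have noncommutative smoothings (Theorem~\ref{thm.isol}). We do the same for rigid cyclic quotients without zero weights (Theorem~\ref{thm.cyc}) and for rigid isolated toric singularities of dimension at least four (Theorem~\ref{thm.toric}). Finally, Section~\ref{sec.three} provides a smoothing of every terminal threefold singularity, whether or not it is a quotient singularity (Theorem~\ref{thm.three}).

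\section{Deformations of quotient singularities}\label{sec.def}
This section collects the properties of deformations that are used throughout.

\subsection{Modules and their supports}\label{sec.supp}
Let $A$ be a deformation of the coordinate algebra $\cO(X)$ of an affine scheme $X$. Its associated graded algebra is $\cO(X)[\hbar]$, so $A$ is Noetherian and finitely generated $A$-modules are complete. Modules are finitely generated left modules unless stated otherwise, and torsion means $\hbar$-torsion. We write $\ol M=M/\hbar M$ for the \emph{reduction} of $M$, and $M_\KK=M[\hbar^{-1}]$.

Every $A_\KK$-module is of the form $M_\KK$ with $M$ torsion-free. If $\hbar M\subseteq M'\subseteq M$, then $\ol M$ and $\ol{M'}$ are extensions of the same two modules. Hence the support of $\ol M$, its lengths at generic points of the support, and its class in the Grothendieck group depend only on $M_\KK$. They behave in the usual way in exact sequences. The support is denoted by $\Supp M_\KK$, and it is empty only if $M_\KK=0$. To bound supports we use the inclusion
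\begin{equation}\label{hom}
\ol{H_i(C)}\subseteq H_i(\ol C),
\end{equation}
valid for any complex $C$ of torsion-free modules.

The reduction of $\hbar^{-1}[a,b]$ defines a Poisson bracket on $\cO(X)$. \emph{Gabber's theorem} \cite{Gab} states that the ideal of all functions vanishing on $\Supp M_\KK$ is closed under this bracket.

We also use the standard fact that the obstructions to lifting a module $E$ over the reduction to a torsion-free module over the deformation, order by order in $\hbar$, lie in $\Ext^2(E,E)$. This does not require the reduction to be commutative.

\subsection{Equivariant deformations}
Let a reductive group $G$, possibly finite, act on $X$. A deformation $A$ is \emph{equivariant} if the action is lifted to an action by $\CC[[\hbar]]$-algebra automorphisms which is rational modulo every power of $\hbar$. Let $\cC$ be the category of $A$-modules with a compatible $G$-action of the same kind, and let $\cC_\KK$ be its quotient by torsion modules. For finite $G$ these are the categories of modules over the crossed products $A\#G$ and $A_\KK\#G$.

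The Reynolds operator extends to objects of $\cC$ by continuity. Thus $M\mapsto M^G$ is exact and $A^G$ is a deformation of $\cO(X)^G$. Moreover the objects $A\ot\rho$, with $\rho$ a finite-dimensional representation of $G$, are projective, and every object is a quotient of one of them.

\begin{lemma}\label{lem.K}
Let $X$ be smooth of dimension $n$. Every torsion-free object of $\cC$ has a projective resolution of length at most $n$, and every equivariant vector bundle on $X$ lifts to a projective object. Reduction gives an isomorphism $K_0(\cC_\KK)\cong K_0^G(X)$.
\end{lemma}

\begin{proof}
The $n$-th syzygy of a torsion-free object is torsion-free and has projective reduction. It is therefore a projective $A$-module. Averaging a splitting shows that it is projective in $\cC$. An equivariant vector bundle is a summand of some $\cO(X)\ot\rho$, and the corresponding idempotent lifts to the complete ring $\End_A(A\ot\rho)^G$. The lifted object is unique up to isomorphism. This defines a surjection $K_0^G(X)\to K_0(\cC_\KK)$, to which reduction is a left inverse.
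\end{proof}

\subsection{Lifting deformations from the quotient}
Schlessinger's argument for rigidity has the following noncommutative version.

\begin{proposition}\label{prop.lift}
Let a finite group $G$ act on a smooth affine variety $X$, freely outside a closed subset of codimension at least three. Then every deformation $S$ of $\cO(X)^G$ is isomorphic to $A^G$ for an equivariant deformation $A$ of $\cO(X)$.
\end{proposition}

\begin{proof}
Let $X^\circ$ be the free locus and $U=X^\circ/G$. Ore localisation of the rings $S/\hbar^kS$ gives a sheaf $\cS$ of deformations of the structure sheaf of $X/G$. Since $X/G$ is normal, $\Gamma(U,\cS)=S$.

On affine open subsets of the smooth variety $U$, the sheaf $\cS$ is isomorphic to $\cO[[\hbar]]$ with a product given by bidifferential operators, and the transition maps are given by differential operators; see \cite{Yek}. Such operators lift uniquely along the \'etale map $X^\circ\to U$, and so do the identities between them. We obtain an equivariant sheaf $\cA$ of deformations of $\cO_{X^\circ}$ whose sheaf of invariants is $\cS|_U$.

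By the assumption on codimension, $H^0(X^\circ,\cO)=\cO(X)$ and $H^1(X^\circ,\cO)=0$. Hence $A=\Gamma(X^\circ,\cA)$ is a deformation of $\cO(X)$, and $A^G=\Gamma(U,\cS)=S$.
\end{proof}

\section{Quantum orbifolds and quantum principal bundles}\label{sec.princ}
Quantum principal bundles are encoded by principal comodule algebras \cite{BH}. Recall from \cite{Schn}, \cite{SS} that, for reductive $G$, an $\cO(G)$-comodule algebra $\cA$ with coaction $\varrho$ is principal as soon as the canonical map
$$
\cA\ot\cA\to\cA\ot\cO(G),\qquad a\ot b\mapsto a\varrho(b),
$$
is surjective. In this section we give a condition under which an action with finite stabilisers becomes principal after quantisation.

\subsection{The criterion}
Let $G$ be a reductive group acting with finite stabilisers $G_x$ on a smooth affine variety $X$. All orbits are then closed. Let $N_x$ be the sum of the non-trivial $G_x$-isotypic components of the normal space to the orbit at $x$. We regard $N_x^*$ as a subspace of $T_x^*X$.

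\begin{theorem}\label{thm.princ}
Let $A$ be an equivariant deformation of $\cO(X)$ with Poisson bivector $\pi$, and let $S=A^G$. Assume that
\begin{equation}\label{normal}
\pi_x(N_x^*,N_x^*)\neq0\qquad\mbox{whenever } G_x\neq1 .
\end{equation}
Then the $G$-finite elements of $A_\KK$ form a principal comodule algebra over $S_\KK$, and
$$
\mathrm{gl.dim}\,S_\KK\leq\dim X,\qquad K_0(S_\KK)\cong K_0^G(X).
$$
\end{theorem}

\begin{proof}
We first show that a non-zero torsion-free $M\in\cC$ has $M^G\neq0$. Suppose not, and put $Z=\Supp M_\KK$. If $G_x=1$, then restriction to the orbit of $x$ maps $\ol M{}^G=0$ onto the fibre of $\ol M$ at $x$. Thus every point of $Z$ has a non-trivial stabiliser.

Among the smooth points of $Z$ choose $z$ whose stabiliser $H$ has the least order, and let $\Sigma$ be an \'etale slice at $z$ \cite{Lun}. Stabilisers of points of $\Sigma$ are contained in $H$, so $Z\cap\Sigma$ is fixed by $H$ near $z$. Hence $T_zZ$ is spanned by the tangent space to the orbit and by $H$-fixed vectors, and $N_z^*$ is conormal to $Z$. Gabber's theorem gives $\pi_z(N_z^*,N_z^*)=0$, contrary to \eqref{normal}.

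Consequently, $A_\KK$ is a projective generator of the Noetherian category $\cC_\KK$, and taking invariants identifies $\cC_\KK$ with the category of $S_\KK$-modules. The two displayed assertions follow from Lemma~\ref{lem.K}.

Next, let $\rho$ be a representation with basis $e_j$. Since $A_\KK\ot\rho$ is generated by invariants, $1\ot e_l=\sum_ia_im_i$ with invariant $m_i=\sum_jm_{ij}\ot e_j$. Projecting onto isotypic components, we may take the $a_i$ to be $G$-finite. The canonical map sends $\sum_ia_i\ot m_{ij}$ to $1\ot c_{lj}$, where the $c_{lj}$ are the matrix coefficients of $\rho^*$. It is therefore surjective.
\end{proof}

For finite $G$, condition \eqref{normal} says that no non-trivial element fixes a symplectic leaf pointwise.

\subsection{Linear actions and teardrops}
A representation is \emph{symplectic} if it carries a non-degenerate invariant skew form.

\begin{corollary}\label{cor.lin}
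Let $G\subset GL(V)$ be finite. If $V$ contains a faithful symplectic subrepresentation $W$, then $V/G$ has a noncommutative smoothing.
\end{corollary}

\begin{proof}
Take the Moyal product of a non-degenerate constant bivector $\pi\in(\bigwedge^2W)^G$. For any subgroup $H\neq1$, the sum of the non-trivial $H$-isotypic components of $W$ is non-zero and symplectic. Thus \eqref{normal} holds.
\end{proof}

\begin{remark}
Let $X=SL_2(\CC)=\{\alpha\alpha^*+\beta\beta^*=1\}$ have its standard Poisson structure, and let $\CC^\times$ act on $\alpha,\beta$ with coprime weights $k,-l$, where $k,l>0$. The stabiliser is $\mu_l$ along $\alpha=\alpha^*=0$, where $\{\alpha,\alpha^*\}\neq0$. It is $\mu_k$ along $\beta=\beta^*=0$, where the bracket vanishes. So \eqref{normal} holds exactly for $k=1$, which explains the dichotomy recorded in \cite{BF2}. In that case $K_0(S_\KK)\cong\ZZ[t,t^{-1}]/((1-t)(1-t^l))$ has rank $l+1$, as does the $K_0$-group of the $C^*$-algebra in \cite{BF1}.
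\end{remark}

\section{Quantum fixed points and obstructions to smoothing}\label{sec.obs}
Failure of \eqref{normal} is not by itself an obstruction, since terms of higher order in $\hbar$ may remove a fixed point. In this section we study the fixed points that survive to all orders.

Let a finite group $G$ act on a smooth irreducible affine variety $X$, and assume that the free locus $X^\circ$ has complement of codimension at least two. Let $A$ be an equivariant deformation, and put $R=\cO(X)^G$ and $S=A^G$. For a subgroup $H$, let $I_H$ be the two-sided ideal of $A$ generated by all $h(a)-a$, with $h\in H$ and $a\in A$. The set of \emph{quantum fixed points} of $H$ is
$$
Z_H=\Supp\,(A/I_H)_\KK\subseteq X^H .
$$

\subsection{Two constraints on quantum fixed points}

\begin{proposition}\label{prop.obs}
Assume that $S_\KK$ has finite global dimension. Let $H\neq1$ and $z\in Z_H$. Then:
\begin{enumerate}
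\item[(a)] $H$ acts trivially on the fibre at $z$ of every $G$-equivariant line bundle on $X$;
\item[(b)] $X/G$ is not Gorenstein at the image of $z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B$ be the quotient of $A/I_H$ by its torsion. The group $H$ acts trivially on $B$, and $\ol B$ has support $Z_H$.

(a) Lift the line bundle $L$ to a projective $A\#G$-module $P$. By assumption, $P^G_\KK$ has a finite resolution $Q_\bullet$ by projective $S_\KK$-modules. Using Lemma~\ref{lem.K}, define
$$
\xi=\sum_i(-1)^i[A_\KK\ot_{S_\KK}Q_i]=\sum_i(-1)^i[\Tor_i^S(A,P^G)_\KK]\in K_0^G(X).
$$
We compare the determinant of $\xi$ with its fibre at $z$.

Let $F_\bullet\to P^G$ be a free resolution over $S$. Its reduction is a free resolution of the $R$-module $L^G$. Since $X^\circ\to X^\circ/G$ is a principal bundle, the reduction of the augmented complex $A\ot_SF_\bullet\to P$ is exact over $X^\circ$. By \eqref{hom}, $\xi$ and $[L]$ agree on $X^\circ$. The complement has codimension at least two, so
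\begin{equation}\label{det}
\det\xi\cong L
\end{equation}
as equivariant line bundles on $X$.

Let $\eta$ be the generic point of a component of $Z_H$ through $z$, and let $\ell>0$ be the length of $\ol B$ at $\eta$. For an $A_\KK\#H$-module $M$, each $\Tor_i^{A_\KK}(B_\KK,M)$ is a $B_\KK$-module with a commuting action of $H$. Take the lengths at $\eta$ of its isotypic components, in the sense of Section~\ref{sec.supp}, and form the alternating sum over $i$. This defines a homomorphism $\theta$ from $K_0^H(X)$ to the representation ring of $H$.

If $E$ is a projective $A\#H$-module, then $B\ot_AE$ is torsion-free with reduction $\ol B\ot_{\cO(X)}\ol E$. The fibres of $\ol E$ along the closure of $\eta$ are isomorphic representations of $H$. Hence $\theta$ is $\ell$ times the map that takes the fibre at $z$.

On the other hand, $A_\KK\ot_{S_\KK}Q_i$ is projective over $A_\KK$, and $H$ acts trivially on
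$$
B_\KK\ot_{A_\KK}(A_\KK\ot_{S_\KK}Q_i)=B_\KK\ot_{S_\KK}Q_i .
$$
Thus $\theta(\xi)$, and with it the fibre of $\xi$ at $z$, is a multiple of the trivial representation. Assertion (a) follows from \eqref{det}.

(b) Put $\Lambda=A\#G$ and $e=|G|^{-1}\sum_{g\in G}g$, and view $A$ as a right $S$-module. The map $\cO(X)\#G\to\End_R(\cO(X))$ is an isomorphism \cite{Aus}, since both sides are reflexive and it is an isomorphism in codimension one. The reduction of $\End_S(A)$ embeds in $\End_R(\cO(X))$, so $\Lambda\cong\End_S(A)$ by completeness. Under this isomorphism the image of $A\ot_S\Hom_S(A,S)$ is $\Lambda e\Lambda$.

Suppose that $R$ is Gorenstein at the image $\bar z$ of $z$. As $\cO(X)$ is a maximal Cohen--Macaulay $R$-module, $\Ext^i_R(\cO(X),R)$ vanishes at $\bar z$ for $i>0$. By \eqref{hom}, the cohomology of the bounded complex
$$
C=\tau_{\geq1}\RHom_{S_\KK}(A_\KK,S_\KK)
$$
has support missing $\bar z$. By \eqref{hom} again, the cohomology of $A_\KK\ot^{\mathbf L}_{S_\KK}C$ has support missing $z$. Since $A_\KK$ has finite projective dimension over $S_\KK$,
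$$
\RHom_{S_\KK}(A_\KK,A_\KK)\cong A_\KK\ot^{\mathbf L}_{S_\KK}\RHom_{S_\KK}(A_\KK,S_\KK).
$$
The truncation triangle now embeds $(\Lambda/\Lambda e\Lambda)_\KK$ in $H^0(A_\KK\ot^{\mathbf L}_{S_\KK}C)$ as a left $A_\KK$-module. Therefore no $\Lambda_\KK$-module annihilated by $e$ has $z$ in its support.

Let $\sigma$ be a non-trivial irreducible representation of $H$. The $\Lambda_\KK$-module induced from the $A_\KK\#H$-module $B_\KK\ot\sigma$ has no non-zero $G$-invariants, and its support contains $Z_H$. This is a contradiction.
\end{proof}

\subsection{Smoothable quotients are terminal}
Recall that if $g$ fixes $x$ and has eigenvalues $\exp(2\pi i\lambda_j)$ on $T_xX$, with $0\leq\lambda_j<1$, then $\sum_j\lambda_j$ is the \emph{age} of $g$ at $x$. By the Reid--Tai criterion \cite{Rei}, $X/G$ is terminal if and only if every $g\neq1$ has age greater than one at each of its fixed points.

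\begin{theorem}\label{thm.term}
Let a finite group $G$ act on a smooth irreducible affine variety $X$, freely outside a closed subset of codimension at least three. If $X/G$ has a noncommutative smoothing, then $(\bigwedge^2N_x)^{G_x}\neq0$ whenever $G_x\neq1$. In particular, $X/G$ is terminal.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop.lift} the smoothing is of the form $A^G$. Suppose that $H=G_x\neq1$ and $(\bigwedge^2N_x)^H=0$. Let $Y$ be the component of $X^H$ through $x$. It is smooth, and the fibres of its normal bundle $N_Y$ are isomorphic to $N_x$ as representations. Hence
$$
\Ext^2_{\cO(X)\#H}(\cO(Y),\cO(Y))=\Gamma(Y,{\textstyle\bigwedge^2}N_Y)^H=0,
$$
and $\cO(Y)$ lifts to a torsion-free $A\#H$-module $M$. The group $H$ acts trivially on $\ol M$, hence on $M$. Thus $I_HM=0$, and so $x\in Y\subseteq Z_H$.

Proposition~\ref{prop.obs}(a), applied to the canonical bundle, gives $H\subset SL(T_xX)$. By \cite{Wat}, $X/G$ is then Gorenstein at the image of $x$. This contradicts Proposition~\ref{prop.obs}(b) and proves the first assertion.

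Now let $g\neq1$, and let $x$ be a general point of a component of $X^g$. Then $G_x$ fixes this component pointwise, so $g$ has no eigenvalue $1$ on $N_x$. Since $g$ fixes a non-zero element of $\bigwedge^2N_x$, two of its eigenvalues on $N_x$ are mutually inverse. Together they contribute $1$ to the age. As $\dim N_x\geq3$, the age exceeds one.
\end{proof}

\section{Classification of smoothable singularities}\label{sec.class}
In this section the obstructions are matched with Corollary~\ref{cor.lin} for three classes of rigid singularities.

\subsection{Isolated quotient singularities}

\begin{theorem}\label{thm.isol}
Let $\dim V\geq3$, and let $G\neq1$ be a finite subgroup of $GL(V)$ acting freely on $V\setminus\{0\}$. Then $V/G$ has a noncommutative smoothing if and only if $(\bigwedge^2V)^G\neq0$. For $\dim V=3$ this holds if and only if $V/G$ is terminal.
\end{theorem}

\begin{proof}
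Both conditions are necessary by Theorem~\ref{thm.term}. The image of a non-zero invariant bivector, viewed as a map $V^*\to V$, is a symplectic subrepresentation. It is faithful because the action is free, so Corollary~\ref{cor.lin} applies.

Let $\dim V=3$ and let $V/G$ be terminal. The ages of $g\neq1$ and $g^{-1}$ exceed one and add up to three, so they are not integers. Thus the determinant is injective on $G$, and $G$ is cyclic. By \cite{MS}, the singularity is $\frac1r(a,-a,1)$, which has an invariant bivector.
\end{proof}

The same proof applies to any affine neighbourhood of the singular point. As an illustration, let $n\geq3$ and let $w_0,\ldots,w_n$ be pairwise coprime. All standard charts of the weighted projective space $\PP(w_0,\ldots,w_n)$ have noncommutative smoothings exactly when each weight divides the sum of two of the others.

\subsection{Cyclic quotient singularities}
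For non-isolated singularities the condition of Theorem~\ref{thm.term} is not sufficient; $\frac14(1,1,1,2,2)$ is a counterexample by the next theorem. Here quantum fixed points are detected by a twisted trace, of the kind known for Weyl algebras from \cite{AFLS}.

\begin{theorem}\label{thm.cyc}
Let $G=\mu_r$ act on $V=\CC^n$ with weights $a_1,\ldots,a_n\not\equiv0\pmod r$, and assume that every $g\neq1$ moves at least three coordinates. The following are equivalent:
\begin{enumerate}
\item[(i)] $V/G$ has a noncommutative smoothing;
\item[(ii)] for every prime $p\mid r$ there are $i\neq j$ with $p\nmid a_i$ and $a_i+a_j\equiv0\pmod r$;
\item[(iii)] $V$ contains a faithful symplectic subrepresentation.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (ii). For each set of residues $\{a,-a\}$ that occurs as $\{a_i,a_j\}$ with $i\neq j$, choose one such pair of coordinates. These pairs are disjoint and span a faithful symplectic subrepresentation, which gives (iii). Corollary~\ref{cor.lin} shows that (iii) implies (i).

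Assume (i), write the smoothing as $A^G$, and suppose that (ii) fails for $p$. The algebra $A$ is $\ZZ/r$-graded, and $I=I_{\mu_p}$ is generated by the homogeneous elements of degree prime to $p$. It suffices to show that $(A/I)_\KK\neq0$. Indeed, $Z_{\mu_p}$ is then non-empty, and the trivial line bundle twisted by a faithful character of $G$ contradicts Proposition~\ref{prop.obs}(a).

Let $\zeta$ generate $G$. There is a $\CC[[\hbar]]$-linear map $\tau:A\to\CC[[\hbar]]$ such that
\begin{equation}\label{trace}
\tau(1)=1,\qquad\tau(ab)=\zeta^{\deg a}\,\tau(ba)
\end{equation}
for homogeneous $a$. To see this, note that the second equation says that $\tau$ is a Hochschild $0$-cocycle with values in the dual of the $\zeta$-twisted diagonal bimodule. Modulo $\hbar$, evaluation at the origin is such a cocycle. The obstructions to lifting it lie in the dual of
$$
\Tor_1^{\cO(V\times V)}\big(\cO(\mbox{diagonal}),\,\cO(\mbox{graph of }\zeta)\big).
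$$
This group vanishes, since no weight is zero and so the two subspaces are transversal. Multiplying the lift by a unit gives $\tau(1)=1$.

By \eqref{trace}, $\tau$ vanishes in non-zero degrees, and
\begin{equation}\label{comm}
\tau(ab)=(1-\zeta^{-\deg a})^{-1}\,\tau([a,b])\qquad\mbox{if }\deg a\neq0 .
\end{equation}
We claim that $\tau(I)\subseteq\hbar\,\tau(I)$. Let $x_i\in A$ be homogeneous lifts of the coordinates, and put $J=\{i: p\nmid a_i\}$. An element of degree prime to $p$ belongs to both $\sum_{i\in J}x_iA$ and $\sum_{i\in J}Ax_i$, because this holds modulo $\hbar$ and $A$ is complete. By \eqref{trace}, $\tau(I)$ is spanned by the values of $\tau$ on products of two such elements. It is therefore spanned by the elements
$$
\tau(x_icx_j),\qquad i,j\in J,\quad\deg c=-a_i-a_j .
$$
If $\deg c\neq0$, then \eqref{trace} and \eqref{comm} show that $\tau(x_icx_j)$ is a scalar multiple of $\tau([c,x_jx_i])$, and
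$$
[c,x_jx_i]=[c,x_j]x_i+x_j[c,x_i]\in\hbar I .
$$
If $\deg c=0$, then $i=j$, because (ii) fails for $p$. By \eqref{comm}, $\tau(x_icx_i)$ is a scalar multiple of $\tau([x_i,c]x_i)$, and $[x_i,c]x_i\in\hbar I$. This proves the claim.

Hence $\tau(I)=0$. Since $\tau(1)=1$, no power of $\hbar$ lies in $I$, as required.
\end{proof}

\subsection{Toric singularities}
An affine toric variety is a quotient of an affine space by a weighted action of a diagonalisable group, which has positive dimension unless the cone is simplicial. Recall that a singularity is \emph{rigid} if its space $T^1$ of first-order commutative deformations is zero. By \cite{Alt}, all isolated $\QQ$-Gorenstein toric singularities of dimension at least four are rigid.

In the proof below we deform the graded modules over the Cox ring, rather than the ring itself. The role of quantum fixed points is taken by lowest weight modules similar to those in \cite{MV}.

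\begin{theorem}\label{thm.toric}
A rigid isolated toric singularity $X$ of dimension $n\geq4$ has a noncommutative smoothing if and only if it is a cyclic quotient $\frac1r(a,-a,a_3,\ldots,a_n)$.
\end{theorem}

\begin{proof}
If the cone of $X$ is simplicial, then $X$ is a quotient by a finite abelian group acting freely off the origin. This group is cyclic, and Theorem~\ref{thm.isol} applies. Suppose then that the cone is not simplicial and that $S$ is a noncommutative smoothing.

Let $U$ be the smooth locus and $\Gamma$ the class group. Let $\Pi=\CC[x_1,\ldots,x_m]$ be the $\Gamma$-graded Cox ring, with $\deg x_i=\gamma_i$, so that $\Pi_\gamma=H^0(U,\cO(\gamma))$; see \cite{CLS}. The preimage $\widehat U\subset\CC^m$ of $U$ is a principal bundle over $U$, and its complement has codimension at least two. No $\gamma_i$ has finite order, for otherwise the other $m-1\geq n$ rays would span a facet, whereas all facets are simplicial. Choose a homomorphism $w:\Gamma\to\ZZ$ with $w(\gamma_i)\neq0$ for all $i$.

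Since $X$ is Cohen--Macaulay and $n\geq4$, we have $H^1(U,\cO)=H^2(U,\cO)=0$, and $H^1(U,T_U)=T^1=0$ by \cite{Schl}. The Euler sequence
$$
0\to\cO^{m-n}\to{\textstyle\bigoplus_i}\,\cO(\gamma_i)\to T_U\to0
$$
then gives $H^1(U,\cO(\gamma_i))=0$.

Let $\cS$ be the sheaf on $U$ defined by $S$. As $H^2(U,\cO)=0$, each $\cO(\gamma)$ lifts to a locally free right $\cS$-module $\cL_\gamma$, and we take $\cL_0=\cS$. Consider the category $\cD$ with object set $\Gamma$ and morphisms $\cD(\gamma,\delta)=\Hom_\cS(\cL_\gamma,\cL_\delta)$. These spaces are complete and torsion-free, $\cD(0,0)=S$, and $\ol{\cD(\gamma,\delta)}\subseteq\Pi_{\delta-\gamma}$. The variable $x_i$ lifts to $\cD(\gamma,\gamma+\gamma_i)$, because $H^1(U,\cO(\gamma_i))=0$. By composition all monomials lift, so the inclusion is an equality.

By a $\cD$-module we mean a covariant functor that is a quotient of a finite sum of the functors $P_\gamma=\cD(\gamma,-)$. Its reduction is a $\Gamma$-graded $\Pi$-module. The arguments of Section~\ref{sec.supp} and Lemma~\ref{lem.K} apply with the $P_\gamma$ in place of the $A\ot\rho$. In particular, the Grothendieck group of $\cD_\KK$-modules is that of graded $\Pi$-modules, so it is free on the classes $[P_\delta]$.

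Put $\gamma=\gamma_1$, and let $Q_\bullet$ be a finite projective resolution of the $S_\KK$-module $P_\gamma(0)_\KK$. Write
$$
\xi=\sum_i(-1)^i[P_0\ot_SQ_i]=\sum_\delta n_\delta[P_\delta].
$$
Exactly as in the proof of \eqref{det}, $\xi$ agrees with $[P_\gamma]$ over $\widehat U$, so the two classes have the same determinant. This means that $\sum_\delta n_\delta\delta=\gamma$. Choose $\delta_0$ with $n_{\delta_0}\neq0$ and $w(\delta_0)$ maximal. Since $w(\gamma)\neq0$, we can arrange that $w(\delta_0)>0$ by first changing the sign of $w$ if necessary.

Let $\Delta$ be the module $\Pi/(x_i: w(\gamma_i)<0)$ with its generator placed in degree $\delta_0$. Its graded pieces are finite-dimensional, $\Delta_{\delta_0}=\CC$, and every other non-zero piece $\Delta_\delta$ has $w(\delta)>w(\delta_0)$. The second term of its Koszul resolution is generated in degrees $\delta$ with $w(\delta)<w(\delta_0)$. Hence $\Ext^2(\Delta,\Delta)=0$ in the graded category, and $\Delta$ lifts to a torsion-free $\cD$-module $\widetilde\Delta$.

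Apply $\sum_i(-1)^i\dim_\KK\Ext^i(-,\widetilde\Delta_\KK)$ to the two expressions for $\xi$. The first gives zero, since the $P_0\ot_SQ_i$ are summands of sums of $(P_0)_\KK$ and $\widetilde\Delta(0)=0$. The second gives $\sum_\delta n_\delta\dim\Delta_\delta=n_{\delta_0}\neq0$. This contradiction completes the proof.
\end{proof}

\section{Smoothings of terminal threefold singularities}\label{sec.three}
In this section the existence part of Theorem~\ref{thm.isol} in dimension three is extended beyond quotient singularities.

We use the following consequence of the Mori--Reid classification \cite{Mor}, \cite[(6.1)]{Rei}. Every terminal threefold singularity is analytically isomorphic to the germ at the origin of $Y/\mu_r$, where $Y=\{\varphi=0\}\subset\CC^4$ and:
\begin{itemize}
\item the coordinates $x,y,z,u$ have weights $a,-a,b,d$, with $a$ and $b$ prime to $r$;
\item $\varphi$ has weight $d$, and either $d=0$ or $(r,d)=(4,2)$;
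\item $Y$ has at most an isolated singularity at the origin and does not contain the $u$-axis.
\end{itemize}
By finite determinacy we may take $\varphi$ to be a polynomial. (The usual proof of finite determinacy becomes equivariant on averaging the vector fields.)

\begin{theorem}\label{thm.three}
Every terminal threefold singularity has an affine representative with a noncommutative smoothing. More precisely, $\cO(Y)^{\mu_r}$ has a deformation $S$ with $\mathrm{gl.dim}\,S_\KK\leq3$.
\end{theorem}

\begin{proof}
We deform $Y$ commutatively to first order in $\hbar$ and quantise it at a much higher order. Put $G=\mu_r$ and $\varphi_s=\varphi+s\psi$. Here $\psi=1$ if $d=0$, and $\psi$ is a general linear combination of $u,x^2,y^2,z^2$ if $(r,d)=(4,2)$. By Bertini's theorem, for all but finitely many $s\in\CC$ the hypersurface $\varphi_s=0$ is smooth and the polynomial $\varphi_s(0,0,0,u)$ has simple roots.

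The Jacobian bracket
$$
\{f,g\}=\frac{\partial(f,g,\varphi_s)}{\partial(x,y,u)}
$$
is a $\CC[s]$-linear Poisson bracket on $\CC[s,x,y,z,u]$. The element $\varphi_s$ is Poisson central, and $\{x,y\}=\partial_u\varphi_s$. The bracket is $G$-invariant, since $\varphi_s$ and $xyu$ have the same weight. Kontsevich's formula \cite{Kon} quantises it to a product on $\CC[s,x,y,z,u][[t]]$. The tangent map of his formality morphism \cite[Section~8]{Kon} lifts $\varphi_s$ to a central element $\Phi$. Both constructions commute with linear changes of coordinates, so the product is $G$-invariant and $\Phi$ has weight $d$. As $\varphi_s$ is not a zero divisor, the quotient $\widetilde A$ by $\Phi$ is an equivariant deformation, with parameter $t$, of the hypersurface $\varphi_s=0$ in $\CC^5$.

Let $\widetilde\Lambda=\widetilde A\#G$, let $e$ be the averaging idempotent, and let $E$ be the quotient of $\widetilde\Lambda/\widetilde\Lambda e\widetilde\Lambda$ by its $t$-torsion. Since $E^G=0$, the support of $E/tE$ misses the free locus, as in the proof of Theorem~\ref{thm.princ}. So $x,y,z$ vanish on it, and by Gabber's theorem $\partial_u\varphi_s$ vanishes on it too. The support therefore lies over finitely many values of $s$, and a non-zero polynomial $c(s)$ annihilates $E/tE$. Thus
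\begin{equation}\label{full}
t^j(c(s)-t\lambda)\in\widetilde\Lambda e\widetilde\Lambda
\end{equation}
for some $j\geq0$ and $\lambda\in\widetilde\Lambda$. Since almost all the hypersurfaces $\varphi_s=0$ are smooth, we may also assume, replacing $c$ by a multiple, that
\begin{equation}\label{jac}
c(s)\in(\varphi_s,\ \partial_x\varphi_s,\ \partial_y\varphi_s,\ \partial_z\varphi_s,\ \partial_u\varphi_s).
\end{equation}

Let $k$ be the order of vanishing of $c$ at zero. Fix $m>k$, and substitute
$$
s=\hbar,\qquad t=\hbar^m
$$
in the product and in $\Phi$. This gives an equivariant deformation $A=\CC[x,y,z,u][[\hbar]]/(\Phi)$ of $\cO(Y)$, and we put $S=A^G$. The element in \eqref{full} becomes a power of $\hbar$ times a unit of $A\#G$. Hence $e$ generates the unit ideal of $A_\KK\#G$, and $S_\KK$ is Morita equivalent to $A_\KK\#G$. By Maschke's argument, it remains to prove that $\mathrm{gl.dim}\,A_\KK\leq3$.

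Put $D=\CC[\hbar]/(\hbar^m)$ and $F=D[x,y,z,u]$. The ring $A'=A/\hbar^mA$ is the commutative ring $F/(\varphi_\hbar)$. Let $M$ be a torsion-free $A$-module. Then $M'=M/\hbar^mM$ is flat over $D$, so it has projective dimension at most four over $F$. Its third syzygy over $A'$ thus has projective dimension at most one over $F$. By \cite{Eis}, this syzygy has a periodic resolution given by square matrices $\alpha,\beta$ over $F$ with $\alpha\beta=\beta\alpha=\varphi_\hbar$. Differentiating these equations shows that the partial derivatives of $\varphi_\hbar$ annihilate $\Ext^4_{A'}(M',-)$. By \eqref{jac}, so does $\hbar^k$.

Let $N$ be the fourth syzygy of $M$ over $A$, and let $\varepsilon\in\Ext^4_A(M,N)$ be the class of the resolution. The image of $\hbar^k\varepsilon$ in
$$
\Ext^4_A(M,N/\hbar^mN)=\Ext^4_{A'}(M',N/\hbar^mN)
$$
is zero, so $\hbar^k\varepsilon$ is divisible by $\hbar^m$. Every element of $\Ext^4_A(M,N)$ has the form $f\varepsilon$ with $f\in\End_A(N)$. Hence $(1-\hbar^{m-k}f)\hbar^k\varepsilon=0$ for some $f$. The first factor is invertible, so $\hbar^k\varepsilon=0$. Consequently the third syzygy of $M_\KK$ is projective, as required.
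\end{proof}

For the main series $\varphi=xy-f(z^r,u)$, the bracket used above is the semiclassical limit of a generalised Weyl algebra over $\CC[z,u]$, with defining automorphism a translation of $u$. Thus the class of algebras used in \cite{BF2} to test for smoothness reappears in dimension three.

Two questions are left open. We do not know whether the converse of Corollary~\ref{cor.lin} holds for all finite groups acting freely in codimension two. Nor do we know whether every rigid log terminal singularity with a noncommutative smoothing is terminal, as Theorems~\ref{thm.term} and~\ref{thm.toric} suggest. The reverse implication is special to dimension three: $\frac13(1,1,1,1)$ is terminal, and by Theorem~\ref{thm.isol} it has no noncommutative smoothing.

\end{document}
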